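# How many solitons does a rogue wave create?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the generalized nonlinear Schrödinger equation indicate that third-order dispersion, self-steepening and the Raman effect convert rogue waves into solitons. We derive the law governing the onset of this conversion, with controlled errors, for rogue waves of every order and with arbitrary internal parameters. Under any weak combination of the three effects, and at all but finitely many distances, a rogue wave of order $n$ acquires either $n$ or $n+1$ soliton eigenvalues. They are given by the $(2n+1)$th roots of one explicit integral. The only exception is the fundamental rogue wave under third-order dispersion alone, where the effect is of second order. For the fundamental rogue wave the law is obtained in closed form. A complete Raman-perturbed event yields a soliton of width $3^{-1/2}(16\pi\tau_R)^{-1/3}$ and drift $1/\sqrt3$. With self-steepening alone, we also obtain solitons that are exactly conserved.

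## I. Introduction

Peregrine's rational solution of the nonlinear Schrödinger equation (NLSE) [1] is the standard model of a rogue wave, and it has been observed in fibers and water tanks [2,3]. It is the first member of a hierarchy of rogue waves of order $n=1,2,\dots$ [4–6]. None of them contains a soliton: their Zakharov–Shabat spectrum, as a set, is that of the continuous wave background.

Short optical pulses are also subject to third-order dispersion (TOD), self-steepening (SS) and the Raman-induced self-frequency shift (RIFS). Mahnke and Mitschke found numerically that RIFS turns an Akhmediev breather into solitons [7]. Chowdury, Chang and Battiato [8], whose study is the closest to this one, concluded that each of the three effects drives a fundamental rogue wave towards solitons. Related simulations address higher orders [9,10]. The evidence in Ref. [8] consists of simulations, numerical spectral portraits and a limit of infinite SS coefficient. It does not determine how many solitons are born or with which parameters.

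On the analytical side, first-order corrections to the Peregrine profile are known [11]. Spectral perturbation theory has been developed for a nonzero background [12] and for periodic anomalous waves [13]. A rational rogue wave poses a further difficulty, because its tails are algebraic and its spectral data sit at a degenerate branch point. The problem resembles the birth of bound states at a threshold in quantum mechanics [14].

In this work we show that the higher-order effects split this branch point into $2n+1$ roots, of which $n$ or $n+1$ become solitons. We first treat each effect separately. The full result is stated in Sec. V.

### A. Model, solution, and techniques

We use the model of Ref. [8],

$$i\psi_z+\tfrac12\psi_{tt}+|\psi|^2\psi=i\epsilon_3\psi_{ttt}-is(|\psi|^2\psi)_t+\tau_R\psi(|\psi|^2)_t. \tag{1}$$

With $\psi=e^{iz}Q$ it becomes

$$Q_z=\tfrac i2Q_{tt}+i(|Q|^2-1)Q+\mathcal F[Q],\qquad 
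\mathcal F[Q]=\epsilon_3Q_{ttt}-s(|Q|^2Q)_t-i\tau_RQ(|Q|^2)_t. \tag{2}$$

The vector $(\epsilon_3,s,\tau_R)$ is $\varepsilon$ times a fixed nonzero real vector, and $\varepsilon\to0^+$. The input is $Q=q$ at $z=z_0$, where $q$ is an NLSE rogue wave. Put $\rho=|q|^2-1$. The Lax pair of the NLSE is

$$f_t=Uf,\quad U=\begin{pmatrix}\mu&q\\-\bar q&-\mu\end{pmatrix},\qquad 
f_z=i\mu f_t+\frac i2\begin{pmatrix}\rho&q_t\\ \bar q_t&-\rho\end{pmatrix}f. \tag{3}$$

The continuous spectrum is $i\mathbb R\cup[-1,1]$, and eigenvalues come in pairs $\mu,-\bar\mu$. The variable $\kappa=\sqrt{\mu^2-1}$ maps $\{\operatorname{Re}\mu>0\}\setminus(0,1]$ onto $\operatorname{Re}\kappa>0$.

A *soliton* of the field $Q(\cdot,z)$ means an eigenvalue with $\operatorname{Re}\kappa>0$ of the first equation in (3), posed on the whole line with potential $Q$. The corresponding NLSE solution is the exponentially localized Tajiri–Watanabe soliton [15]. Its envelope depends on $2\operatorname{Re}[\kappa(t+i\mu z)]$, so

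$$\text{width}=\frac1{2\operatorname{Re}\kappa},\qquad \text{drift}=\frac{dt}{dz}=\frac{\operatorname{Im}(\kappa\mu)}{\operatorname{Re}\kappa}. \tag{4}$$

A rogue wave of order $n$ is obtained from $q=1$ by $n$ Darboux steps [4–6]. Each uses an unbounded solution $\phi$ of (3) at $\mu=1$:

$$q\mapsto-q-\frac{4\phi_1\bar\phi_2}{|\phi|^2},\qquad 
f\mapsto\sigma_3\Big(\frac{2\phi\phi^\dagger}{|\phi|^2}-\mu-1\Big)f,\qquad 
\rho\mapsto\rho+\partial_t^2\ln|\phi|^2. \tag{5}$$

The choices of $\phi$ supply the $n$ complex parameters of the family. The product $T(\mu)$ of the $n$ matrices is bounded in $(t,z)$, and $\det T=(-\kappa^2)^n$.

We need the far field of these solutions. Write

$$w=t+iz,\quad r=|w|,\quad N=\tfrac12n(n+1),\quad q=a+ib,\quad \theta=\arg q,\quad R=\int_{-\infty}^t\rho\,dt'.$$

In the components $x=f_1+f_2$ and $y=f_1-f_2$, the spectral problem reads

$$x_t=ibx+(\mu-a)y,\qquad y_t=(\mu+a)x-iby. \tag{6}$$

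Let $\mathcal R$ be the class of rational functions whose denominator has no real zeros and has a power of $r^2$ as its top-degree part. Such functions have expansions in homogeneous terms as $r\to\infty$, and these can be differentiated termwise. We claim that $q,R\in\mathcal R$, that $q\to1$, and that

$$R=N\Big(\frac1w+\frac1{\bar w}\Big)+O(r^{-2}),\qquad i\theta=N\Big(\frac1w-\frac1{\bar w}\Big)+O(r^{-2}). \tag{7}$$

The second formula follows from the first, since the NLSE gives $\theta_z=\rho+O(r^{-3})$. The claim is trivial for $n=0$. Assume it at order $n$.

The fundamental matrix $T(t,z)\exp[(t+i\mu z)U|_{q=1}]\,T(0,0)^{-1}$ equals the identity at the origin, so it is entire in $\mu$. The Taylor coefficients of the exponential at $\mu=1$ are polynomials in $(t,z)$. Hence all solutions at $\mu=1$ belong to $\mathcal R$.

Let such a solution have leading degree $d$. By the $z$ equation in (3), its leading term is holomorphic in $w$ and so is proportional to $w^d$. Equation (6) gives $2x=y_t+iby+O(r^{d-3})$, and then

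$$y_{tt}=(-\rho-i\theta_t)y+O(r^{d-3})=n(n+1)w^{-2}y+O(r^{d-3}).$$

Thus $d=-n$ or $d=n+1$. Both values occur, because the leading terms of two solutions of equal degree can be cancelled. An unbounded $\phi$ therefore has $|\phi|^2\sim\text{const}\cdot r^{2n+2}$ and $\phi_2/\phi_1\to-1$. Substitution in (5) proves the claim at order $n+1$.

The vector $v=T(1)(\tfrac12,-\tfrac12)^{\mathsf T}$ is a bounded solution of (3) at $\mu=1$. It is nonzero, since each step annihilates only multiples of its own unbounded $\phi$. Its $y$ component is therefore $cw^{-n}[1+O(1/r)]$ with $c\ne0$. The central quantity of this paper is the real-linear functional

$$\ell[h]=\int_{-\infty}^\infty\big(h\,v_2^2+\bar h\,v_1^2\big)\,dt. \tag{8}$$

For $n=1$ we take $\phi=(1+2w,1-2w)^{\mathsf T}$, which gives

$$q=1-\frac{4(1+2iz)}F,\qquad v=\frac1F\begin{pmatrix}2\bar w-1\\-2\bar w-1\end{pmatrix},\qquad F=1+4t^2+4z^2. \tag{9}$$

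Here $4v_1^2=-\partial_wq$ and $4v_2^2=\partial_w\bar q$. Since $q_z$ is even in $t$,

$$\ell[h]=\frac i4\operatorname{Im}\int h\,\bar q_t\,dt\qquad(n=1,\ h\text{ odd in }t). \tag{10}$$

### B. Splitting of the branch point

Fix $z$ and $n\ge1$. Replace $U$ by $U+E$, where $E$ is traceless, $|E|\le\eta\langle t\rangle^{-2}$, $\langle t\rangle=(1+t^2)^{1/2}$ and $\eta$ is small. We prove three statements.

**(i)** In a fixed half-disc $|\kappa|<\kappa_0$, $\operatorname{Re}\kappa>0$, the eigenvalues are the zeros of an analytic function

$$D(\kappa)=D_0(\kappa)+\int\det(Ev,v)\,dt+O(\eta|\kappa|^2+\eta^2),\qquad D_0=\frac{(-1)^{n+1}\kappa^{2n+1}}{\mu+1}. \tag{11}$$

In this statement $E$ may also depend analytically on $\kappa^2$.

**(ii)** If in addition $\int\langle t\rangle|E|\,dt\le\eta$, then $D'=D_0'+O(\eta)$.

**(iii)** There are no eigenvalues with $|\kappa|\ge\kappa_0$.

*Unperturbed solutions.* Let $f_+$ be $T$ applied to the background solution $y=e^{-\kappa t}$, $x=-\kappa y/(\mu+1)$. Put $f_-(\kappa)=f_+(-\kappa)$. Then $f_\pm$ decays at $\pm\infty$, $\det(f_-,f_+)=D_0$, and $f_\pm=v$ at $\kappa=0$.

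Let $\delta=|\kappa|+1/t$ be small. In step $j$ of (5) we have $x_\phi/y_\phi=j/(2t)+O(t^{-2})$. To leading order in $\delta$, that step acts as

$$y\mapsto\frac jt\,y-2x,\qquad 2x\mapsto\frac jt\,2x-\Big(\kappa^2+\frac{j^2}{t^2}\Big)y.$$

This is the raising recursion for Riccati–Bessel functions and their derivatives. By induction,

$$y_+=e^{-\kappa t}\big[t^{-n}\Theta_n(\kappa t)+O(\delta^{n+1})\big],\qquad x_+=e^{-\kappa t}O(\delta^{n+1}) \tag{12}$$

for all small complex $\kappa$. Here $\Theta_1(\xi)=\xi+1$, $\Theta_2(\xi)=\xi^2+3\xi+3,\dots$ are the reverse Bessel polynomials, all of whose zeros have negative real part [16].

It follows that $|e^{\kappa t}y_+|$ is comparable to $\delta^n$ for $\operatorname{Re}\kappa\ge0$, $|\kappa|\le\kappa_0$ and $t\ge t_*$, with suitable $\kappa_0$ and $t_*$. For $m_+=x_+/y_+$ we obtain

$$|y_+(t')|\le C|y_+(t)|\quad(t'\ge t\ge t_*),\qquad |m_+|+|\partial_\kappa m_+|\le C. \tag{13}$$

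The derivative bound uses Cauchy's estimate for $e^{\kappa t}f_+$ on discs of radius $\delta/2$.

At $\kappa=0$, the derivative $\partial_\kappa f_+$ is a bounded solution of (6), hence a multiple $c_1v$. We multiply $f_\pm$ by $e^{\mp c_1\kappa}$. This removes the linear term and leaves $D_0$ unchanged. Then $f_\pm-v=O(\kappa^2)$ on bounded intervals, and

$$f_+f_+^{\mathsf T}-vv^{\mathsf T}=O(|\kappa|^2)\quad\text{uniformly for }t\ge0,\ \operatorname{Re}\kappa\ge0. \tag{14}$$

Indeed, for $|\kappa|t\ge1$ both terms are $O(|\kappa|^2)$ by (12). For large $t$, the difference is $O(t^{-2})$ on the disc $|\kappa|\le1/t$ and has a double zero at its center, so Schwarz's lemma applies.

*Perturbed solutions.* We look for a solution with $x/y=m=m_++\zeta$. With matrix entries taken in the $(x,y)$ basis, the Riccati equation for $m$ becomes

$$\zeta(t)=-\int_t^\infty\frac{y_+(t')^2}{y_+(t)^2}\Big[E_{12}+2E_{11}m-E_{21}m^2-(\mu+a)\zeta^2\Big]dt'. \tag{15}$$

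By (13), the right side is a contraction on a ball $\sup_{t\ge t_*}t|\zeta|\le C\eta$. The fixed point is analytic in $\kappa$ and $E$. By dominated convergence it is continuous up to $\operatorname{Re}\kappa=0$ and continuous in $z$.

Normalize the resulting solution $\tilde f_+$ by $\tilde y_+(t_*)=y_+(t_*)$. The logarithmic derivatives of $\tilde y_+$ and $y_+$ differ by $O(\eta/t)$, so $\tilde f_+$ decays when $\operatorname{Re}\kappa>0$. Construct $\tilde f_-$ in the same way. The eigenvalues are the zeros of $D=\det(\tilde f_-,\tilde f_+)$.

Combine (15) at $t_*$ with $\partial_t\det(\tilde f_+,f_+)=\det(E\tilde f_+,f_+)$ on $[0,t_*]$. This gives

$$\det(\tilde f_+,f_+)\big|_{t=0}=-\int_0^\infty\det(Ef_+,f_+)\,dt+O(\eta^2).$$

The left half-line gives the same expression with the opposite sign. At $t=0$ we have $\tilde f_\pm-f_\pm=O(\eta)$ and $f_+-f_-=O(\kappa^2)$, so

$$D=D_0+\det(\tilde f_-,f_-)-\det(\tilde f_+,f_+)+O(\eta|\kappa|^2+\eta^2).$$

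Together with (14), this proves (i).

Under the hypothesis of (ii), Eq. (15) is also a contraction in the norm $\sup t|\zeta|+\|\zeta\|_{L^1}$, so $\|\zeta\|_{L^1}=O(\eta)$. Differentiating the Riccati equation in $\kappa$ and using (13) gives

$$|(y_+^2\zeta_\kappa)_t|\le C|y_+|^2(|E|+|\zeta|)(1+|\zeta_\kappa|).$$

For $\operatorname{Re}\kappa>0$, Cauchy's estimate shows that $\zeta_\kappa\to0$ as $t\to\infty$. Integration then yields $\sup|\zeta_\kappa|\le C\eta(1+\sup|\zeta_\kappa|)$. Hence $\zeta_\kappa=O(\eta)$, which proves (ii).

For $|\kappa|\ge\kappa_0$ we return to the original normalization. Then $|f_\pm|\le C\langle\mu\rangle^n|e^{\mp\kappa t}|$ and $|D_0|\ge C^{-1}\langle\mu\rangle^{2n}$, with $\langle\mu\rangle^2=1+|\mu|^2$. The unperturbed Green's function is therefore uniformly bounded. An eigenfunction would satisfy $\sup|f|\le C\|E\|_{L^1}\sup|f|$, which is impossible for small $\eta$. This proves (iii).

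### C. Propagation of the perturbation

The Raman term amplifies high frequencies at an unbounded rate, so we solve (2) in a class of analytic functions (compare Ref. [17]). Fix an interval $[z_0,z_1]$ and write $Q=q+h$.

Choose $\sigma(z)=\sigma_0-\gamma(z-z_0)>0$, with $\gamma>0$ and with $\sigma_0$ smaller than the distance from the real $t$ axis to the poles of $q$. For $p=5,6$ and $\Lambda\ge\gamma$, define

$$\|h\|_p=\sum_{j=0}^2\Big\|\langle\omega\rangle^{p-2j}\sup_z e^{\sigma(z)|\omega|-\Lambda(z-z_0)}|\partial_\omega^j\hat h|\Big\|_{L^2_\omega}.$$

These norms have the following properties.

- $\|h\|_6$ controls $\|h_t\|_5$, $\sup\langle t\rangle^2|h|$ and $\int\langle t\rangle|h|\,dt$.
- By the Sobolev product estimate, multiplication by $q$, $q_t$ or their conjugates is bounded independently of $\Lambda$. Multiplication by $h$ or $\bar h$ costs $C_\Lambda\|h\|_6$.
- Each $\omega$ derivative of the propagator $e^{-i(\omega^2/2+\epsilon_3\omega^3)(z-z')}$ costs $\langle\omega\rangle^2$, which the weights allow. Integration over $z'$ gains $(\Lambda+\gamma|\omega|)^{-1}$. The Duhamel integral thus has norm at most $C/\Lambda$ from $p=6$ to $p=6$, and at most $C/\gamma$ from $p=5$ to $p=6$.
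- By (7), $q-1=O(t^{-2})$ at fixed $z$. Hence $\mathcal F[q]$ is rational and $O(t^{-3})$, and $\|\mathcal F[q]\|_6=O(\varepsilon)$.

Every term containing $h_t$ or $\bar h_t$ carries a factor $\varepsilon$. For large $\Lambda$ and then small $\varepsilon$, the Duhamel map is a contraction on a ball of radius $O(\varepsilon)$. Its fixed point is the solution studied below.

The same estimates in slightly wider strips construct the terms $h_j\propto\varepsilon^j$ of the perturbation series. Applied to the remainder, they give $h=h_1+h_2+O(\varepsilon^3)$. The first term solves

$$\mathcal Lh_1=\mathcal F[q],\qquad h_1|_{z_0}=0,\qquad 
\mathcal Lh:=h_z-i\big[\tfrac12h_{tt}+(2|q|^2-1)h+q^2\bar h\big].$$

We now use squared eigenfunctions, as in Kaup's perturbation theory [18]. By (3), $A=v_1^2$ and $B=v_2^2$ satisfy

$$iA_z+\tfrac12A_{tt}+(2|q|^2-1)A=q^2B,\qquad -iB_z+\tfrac12B_{tt}+(2|q|^2-1)B=\bar q^2A.$$

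Integration by parts gives

$$\frac d{dz}\ell[h]=\ell[\mathcal Lh]. \tag{16}$$

When $E$ is the change of $U$ caused by $h$, the integral in (11) equals $\ell[h]$. Therefore

$$2(-1)^{n+1}D=\frac{2\kappa^{2n+1}}{\mu+1}-M(z)+O(\varepsilon|\kappa|^2+\varepsilon^2), \tag{17}$$

where

$$M(z)=2(-1)^n\int_{z_0}^z(\epsilon_3\Gamma_3+s\Gamma_s+\tau_R\Gamma_R)\,dz', \tag{18}$$

$$\Gamma_3=\ell[q_{ttt}],\qquad\Gamma_s=-\ell[(|q|^2q)_t],\qquad\Gamma_R=-\ell[iq\rho_t].$$

It remains to show that $M$ does not vanish. We do this by finding the three rates $\Gamma$ at large $z$. For real $g_1,g_2$,

$$\ell[q(g_1+ig_2)]=\int\big[g_1(qv_2^2+\bar qv_1^2)+ig_2(v_1v_2)_t\big]dt\simeq\int\Big(\frac{g_1Y}2-\frac{ig_2Y_t}4\Big)dt. \tag{19}$$

Here $Y=c^2w^{-2n}$, and each term of the last integrand has relative error $O(1/r)$. For $z>0$, the residue at $t=iz$ gives

$$J_{j,k}:=\int w^{-j}\bar w^{-k}dt=2\pi i(-1)^{k-1}\binom{j+k-2}{k-1}(2iz)^{1-j-k}\quad(j,k\ge1), \tag{20}$$

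while $J_{j,0}=0$ for $j\ge2$.

## II. Effect of third-order dispersion

For any matrix $W(t)$, Eq. (3) implies

$$\det\big((W_t+[W,U])v,\,v\big)=\partial_t\det(Wv,v). \tag{21}$$

Translation and the complex modified KdV flow both change $U$ by $W_t+[W,U]$ with bounded $W$ [19]. Hence $\ell[q_t]=\ell[q_{ttt}+6|q|^2q_t]=0$, and so $\Gamma_3=-6\ell[\rho q_t]$.

By (19) and (7), the leading part of $\Gamma_3$ as $z\to+\infty$ is

$$\frac34\int\rho(\rho+2i\theta_t)Y_t\,dt\simeq\frac32nN^2c^2\,(J_{2n+1,4}-2J_{2n+3,2}).$$

Evaluating with (20),

$$\Gamma_3=-\pi i\,nN^2c^2(n-1)(2n+3)(2n+5)(2iz)^{-2n-4}+O(z^{-2n-5}). \tag{22}$$

Thus TOD splits the branch point at first order for every $n\ge2$.

This contribution is reversible. Using $R_z=-\operatorname{Im}(\bar qq_t)$, one finds

$$\mathcal L(iq_t)=-2q^2\bar q_t,\qquad\mathcal L(iqR)=\rho q_t+q^2\bar q_t. \tag{23}$$

The functions $iq_t$ and $iqR$ are the generators of Kodama's transformation [20], adapted to the background. By (16),

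$$\Gamma_3=-\frac d{dz}\ell[6iqR+3iq_t].$$

The differentiated quantity is $O(|z|^{-2n})$, so $\int_{-\infty}^\infty\Gamma_3\,dz=0$.

### A. The fundamental rogue wave

For $n=1$, Eq. (10) gives $\Gamma_3\equiv0$, because $\int q_{ttt}\bar q_t\,dt$ is real. With TOD alone, (17) then forces every eigenvalue to satisfy $\kappa=O(|\epsilon_3|^{2/3})$. We show that this order is attained.

Let $K(z)$ be the coefficient of $\epsilon_3^2$ in $D(0)$. Analyticity in $E$ and continuity in $\kappa$ give

$$D=\tfrac12\kappa^3+\epsilon_3^2K(z)+o(\epsilon_3^2)\qquad\text{for }\kappa=O(|\epsilon_3|^{2/3}).$$

Launch the wave at its peak, $z_0=0$. There $q=1-4p$ is real, with $p=(1+4t^2)^{-1}$. For small $z$,

$$h_1=\epsilon_3[za_1+o(z)],\qquad h_2=\epsilon_3^2[z^2a_2+o(z^2)],\qquad a_1=-4p''',\quad a_2=-2p^{(6)}.$$

Hence $K(z)=K_0z^2+o(z^2)$, where $K_0$ is the $\lambda^2$ coefficient of $D(0)$ for the real potential $Q=q+\lambda a_1+\lambda^2a_2$.

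The polar angle $\alpha$ of a real solution $f$ obeys $\alpha_t=-Q-\sin2\alpha$. Expand $\alpha=\alpha_0+\lambda\alpha_1+\lambda^2\alpha_2+\cdots$ and use $|v|^2=2p$. Then

$$(2p\alpha_1)_t=-2pa_1,\qquad(2p\alpha_2)_t=-2pa_2+4v_1v_2\alpha_1^2,\qquad v_1v_2=(1-4t^2)p^2.$$

Integration from either end gives the same first correction,

$$\alpha_1=4p''-2p'^2/p=32(8t^2-1)p^3.$$

Since $D=|\tilde f_-||\tilde f_+|\sin(\alpha_+-\alpha_-)$, we find, with $\xi=2t$,

$$K_0=\int(2pa_2-4v_1v_2\alpha_1^2)\,dt=4\int(p''')^2dt-2048\int\frac{1-5\xi^2+8\xi^4-4\xi^6}{(1+\xi^2)^8}\,d\xi.$$

The first term is $720\pi$, by Parseval's identity with $\hat p=\frac\pi2e^{-|\omega|/2}$. Beta integrals give $(429-165+72-20)\pi=316\pi$ for the second. Thus $K_0=404\pi$, and

$$\kappa^3\simeq-808\pi\,\epsilon_3^2z^2. \tag{24}$$

Two of these roots have positive real part and one has negative real part. By Rouché's theorem and (iii), for each sufficiently small $z>0$ and then small $\epsilon_3\neq0$, the field contains exactly two solitons. Their drifts are close to $\pm\sqrt3$.

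## III. Effect of self-steepening

Since $\ell[q_t]=0$, we have $\Gamma_s=-\ell[\rho_tq+\rho q_t]$. Its leading part is $-\frac12\int\rho_tY\,dt\simeq-Nc^2J_{2n,3}$, so

$$\Gamma_s=-2\pi i\,nNc^2(2n+1)(2iz)^{-2n-2}+O(z^{-2n-3}). \tag{25}$$

Equation (23) gives $\Gamma_s=-\frac d{dz}\ell[2iqR+\frac i2q_t]$. Thus $\int_{-\infty}^\infty\Gamma_s\,dz=0$ as well.

For $n=1$, we have $\rho=\partial_t^2\ln F$ and $\hat\rho=2\pi|\omega|\exp(-\frac12|\omega|\sqrt{1+4z^2})$. Parseval's identity yields

$$\int\rho^2dt=\frac{8\pi}{(1+4z^2)^{3/2}},\qquad\int\rho_t^2\,dt=\frac{96\pi}{(1+4z^2)^{5/2}}. \tag{26}$$

Equation (10) and the continuity equation $\rho_z+\partial_t\operatorname{Im}(\bar qq_t)=0$ then give

$$\Gamma_s=\frac i8\frac d{dz}\int\rho^2dt=i\pi\frac d{dz}(1+4z^2)^{-3/2}, \tag{27}$$

in agreement with (25).

### A. Extended evolution and conserved solitons

With SS alone, Eq. (2) is integrable [21], so we can also identify the solitons that persist. Put $g^2=1+2is\mu$. Then (2) is the compatibility condition of

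$$f_t=\begin{pmatrix}\mu&Q\\-g^2\bar Q&-\mu\end{pmatrix}f,\qquad f_z=Vf, \tag{28}$$

where

$$V_{11}=-V_{22}=i\mu^2+\tfrac i2(g^2|Q|^2-1),$$

$$V_{12}=i\mu Q+\tfrac i2Q_t-s|Q|^2Q,\qquad V_{21}=-g^2\big(i\mu\bar Q-\tfrac i2\bar Q_t-s|Q|^2\bar Q\big).$$

The eigenvalues of (28) are constant for as long as the solution stays smooth and tends to the background. We compute them at $z_0$, where $Q=q$.

The background decay rate is now $\kappa=\sqrt{\mu^2-g^2}$. Near the branch point, $\mu=is+\sqrt{1-s^2+\kappa^2}$. Divide $f_2$ by $g$, pass to $(x,y)$, and multiply $x$ by $(\mu+g)/(\nu+1)$, where $\nu=\sqrt{1+\kappa^2}$.

The system becomes (6) with spectral parameter $\nu$, plus a perturbation $E=O(s\langle t\rangle^{-2})$ that is analytic in $\kappa^2$. At $\kappa=0$, in the $(x,y)$ basis,

$$E=is\,(U+[P,U])+O(s^2\langle t\rangle^{-2}),\qquad P=\operatorname{diag}(1,0).$$

The commutator contributes nothing, by (21). Statement (i) therefore gives, to leading order,

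$$\kappa^{2n+1}=2(-1)^n\,is\,G(z_0),\qquad G=\int\det(v_t,v)\,dt. \tag{29}$$

In the components of $v$, we have $G=\int y_tx\,dt$. Using $2x\simeq y_t+iby$, (7) and (20), we obtain

$$G\simeq\pm\pi i\,nNc^2(2iz_0)^{-2n-1}\qquad(z_0\to\pm\infty).$$

The real-analytic function $G$ thus has finitely many zeros. For every other launch point, at least $n$ roots of (29) have positive real part. By Rouché's theorem, the input carries at least $n$ conserved solitons for small $s\ne0$.

For $n=1$, $\det(v_t,v)=-4/F^2$, so at every launch point

$$\kappa^3\simeq2\pi i\,s\,(1+4z_0^2)^{-3/2}. \tag{30}$$

This equals the $z\to\infty$ limit of (18) computed from (27), which is an independent check. The soliton width grows in proportion to $|z_0|$. This may explain why no solitary wave was visible in the SS simulation of Ref. [8], which was launched at $z_0=-30$.

## IV. Effect of the Raman self-frequency shift

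By (19), the leading part of $\Gamma_R$ is $\frac i4\int\rho_tY_t\,dt\simeq-inNc^2J_{2n+1,3}$. Hence

$$\Gamma_R=2\pi\,nNc^2(n+1)(2n+1)(2iz)^{-2n-3}+O(z^{-2n-4}). \tag{31}$$

For $n=1$, Eqs. (10) and (26) give the exact rate

$$\Gamma_R=-\frac i8\int\rho_t^2\,dt=-\frac{12\pi i}{(1+4z^2)^{5/2}}, \tag{32}$$

in agreement with (31).

The imaginary part of (32) never changes sign. The Raman contribution therefore accumulates throughout the event, mostly near maximal compression, and $\int_{-\infty}^\infty\Gamma_R\,dz=-8\pi i$.

## V. Combined effects

We can now state and prove the main result.

**Soliton count.** *Launch any rogue wave of order $n\ge1$ into Eq. (1) at any $z_0$. Let $(\epsilon_3,s,\tau_R)$ have any fixed direction, excluding only the case $n=1$, $s=\tau_R=0$. Then $M(z)\neq0$ for all but finitely many $z>z_0$.*

*At each such $z$, and for all sufficiently small $\varepsilon$, the field contains either $n$ or $n+1$ solitons. Their eigenvalues are simple. Up to a relative error $O(\varepsilon^{2/(2n+1)})$, they are distinct roots of*

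$$\boxed{\ \kappa^{2n+1}=M(z)\ } \tag{33}$$

*and every root with positive real part occurs. The number of solitons is $n+1$ if $(-1)^n\operatorname{Re}M>0$, and $n$ if $(-1)^n\operatorname{Re}M<0$. If $\operatorname{Re}M=0$, there are $n$ solitons from the roots with positive real part, and at most one more near the purely imaginary root.*

First consider the zeros of $M$. By (25), (31) and (22), the three rates decay with different powers:

| Effect | Decay of the rate | Leading coefficient nonzero for |
|---|---|---|
| SS | $z^{-2n-2}$ | $n\ge1$ |
| RIFS | $z^{-2n-3}$ | $n\ge1$ |
| TOD | $z^{-2n-4}$ | $n\ge2$ |

They therefore cannot cancel. Each leading coefficient is purely imaginary, so $\operatorname{Im}M$ is strictly monotone for large $z$. Moreover, $M$ is real-analytic, since each rate is an integral of a rational function without real poles. Hence $M$ has finitely many zeros on $[z_0,\infty)$.

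Now fix $z$ with $M(z)\ne0$. By (iii), all eigenvalues lie in the half-disc $|\kappa|<\kappa_0$. There, (17) first gives $|\kappa|^{2n+1}=O(\varepsilon)$, and then

$$\kappa^{2n+1}=M\,[1+O(\varepsilon^{2/(2n+1)})].$$

Around each root of (33), draw a disc whose radius is a small fixed fraction of $|M|^{1/(2n+1)}$. All eigenvalues lie in these discs. A root with negative real part contributes none. A root with positive real part contributes exactly one, by Rouché's theorem.

For a purely imaginary root we use (ii). On the corresponding half-disc, $|D_0'|$ is of order $\varepsilon^{2n/(2n+1)}\gg\varepsilon$. So $D'$ stays within a small relative distance of a nonzero constant. Since the half-disc is convex, $D$ is injective there and has at most one zero.

Finally, the roots form a regular $(2n+1)$-gon. Counting its vertices in the right half-plane gives the stated numbers and completes the proof.

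For the fundamental rogue wave, Eqs. (27) and (32) give the law in closed form:

$$M(z)=2\pi i\left[2\tau_R(3\chi-\chi^3)-\frac s{(1+4z'^2)^{3/2}}\right]_{z'=z_0}^{z'=z},\qquad\chi=\frac{2z'}{\sqrt{1+4z'^2}}. \tag{34}$$

Whenever $M\neq0$, there is a soliton with $\kappa\simeq|M|^{1/3}e^{\pm i\pi/6}$, the sign being that of $\operatorname{Im}M$. By (4), its drift tends to $\pm1/\sqrt3$, whatever the ratios of the three coefficients. The only other possible eigenvalue lies within $O(\varepsilon)$ of the imaginary $\kappa$ axis, where Akhmediev breathers are located.

Over a complete event, $z_0\to-\infty$ and $z\to\infty$, the TOD and SS contributions to $M$ vanish for every $n$. Only the Raman term can remain. For $n=1$ and $\tau_R>0$, taking these limits after $\varepsilon\to0$ gives

$$\kappa^3\simeq16\pi i\,\tau_R,\qquad\text{width}\simeq\frac1{\sqrt3\,(16\pi\tau_R)^{1/3}},\qquad\text{drift}\simeq\frac1{\sqrt3}. \tag{35}$$

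The drift is towards positive $t$, the direction found numerically in Ref. [8].

## VI. Conclusion

We have proved that weak higher-order effects create solitons from rogue waves, and we have counted and located them. A rogue wave of order $n$ yields $n$ or $n+1$ solitons, although it may display $n(n+1)/2$ peaks. Their inverse widths scale as $\varepsilon^{1/(2n+1)}$, so the sensitivity to perturbations increases with the order. At first order, TOD and SS act reversibly on the NLSE spectrum, while RIFS leaves the fundamental rogue wave with a soliton after the event.

The results concern the spectral content of the field at a fixed, arbitrarily long distance as $\varepsilon\to0$. Only for SS alone have we shown that eigenvalues persist beyond this regime, and we do not prove that the pulses separate as $z\to\infty$. We also leave undecided whether a purely imaginary root gives a true eigenvalue. For the fundamental rogue wave under TOD alone, soliton creation is proved only for short propagation from the peak.
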